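\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\renewcommand{\emph}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Thompson's group $F$ is $2$-transitive]{A small cancellation construction of $2$-transitive actions of Thompson's group $F$ and its $n$-ary relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Thompson's group $F$ acts faithfully and $2$-transitively on a countably infinite set, in continuum many inequivalent ways. Together with an upper bound of Le Boudec and Matte Bon, this shows that the transitivity degree of $F$ is exactly $2$, which settles a problem of Hull and Osin. The same holds for the commutator subgroup of $F$ and for all the Brown--Thompson groups $F_n$. The proof transfers to finite automata a construction of sharply $2$-transitive actions of acylindrically hyperbolic groups.
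\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All actions in this paper are on the right. An action on a set with at least $k$ points is \emph{$k$-transitive} if it has a single orbit on ordered $k$-tuples of distinct points. The \emph{transitivity degree} $\td(G)$ of a group $G$ is the supremum of those $k$ for which $G$ has a faithful $k$-transitive action.

Hull and Osin \cite{HO16} began the systematic study of this invariant for infinite groups. They proved that it is infinite for every countable acylindrically hyperbolic group without non-trivial finite normal subgroups. It is also infinite for a large class of groups acting on trees \cite{FLMS22}. Among the problems raised in \cite[Section 6]{HO16} is that of computing it for Thompson's groups $F$ and $T$.

Le Boudec and Matte Bon \cite{LBMB22} obtained upper bounds for groups acting on the circle, on the line and on trees; see \cite{Ryb26} for a recent extension. Their results give $\td(T)=2$ and $\td(F)\leq 2$. For $T$ the lower bound comes from the action on the dyadic points of the circle. For $F$ there is no such candidate, since its orbits in the interval carry an invariant order.

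The remaining question is whether $F$ has a subgroup of infinite index with only two double cosets. Such a subgroup is maximal, and maximal subgroups of $F$ have been studied at length. Savchuk \cite{Sav15} showed that the stabilizers of points of the open interval are maximal, Golan and Sapir \cite{GS17} found other maximal subgroups of infinite index, and Golan \cite{Gol22,Gol26} developed their general theory. To our knowledge, none of them was known to give a $2$-transitive action.

\subsection{Thompson's groups and the main result}

\begin{thmx}\label{t:degree}
Thompson's group $F$, its commutator subgroup, and the Brown--Thompson groups $F_n$, $n\geq 2$, all have transitivity degree $2$.
\end{thmx}

We use the standard model of $F_n$ on the real line, see \cite{Bro87,BG98}. It consists of the increasing piecewise affine homeomorphisms of $\R$ that have finitely many breakpoints, all in $\Z[1/n]$, whose slopes are powers of $n$, and which are translations by multiples of $n-1$ near $-\infty$ and near $+\infty$. Let $B_n\unlhd F_n$ be the subgroup of compactly supported elements. Then $F=F_2$ and $[F,F]=B_2$, see \cite{CFP96}. Our main result provides the lower bound in Theorem~\ref{t:degree}.

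\begin{thmx}\label{t:main}
Let $n\geq 2$ and $B_n\leq G\leq F_n$. Then $G$ admits $2^{\aleph_0}$ pairwise non-isomorphic faithful $2$-transitive actions on countably infinite sets.
\end{thmx}

In particular, $F$ has continuum many conjugacy classes of maximal subgroups that fix no point of the line.

\subsection{Taut extensions}
The method comes from the work of de la Nuez Gonz\'alez \cite{dlN26} on sharply $2$- and $3$-transitive actions of acylindrically hyperbolic groups, which builds on \cite{dlNS}. There, as in \cite{HO16}, the point stabilizer is an ascending union, and each step adjoins elements $g_i\alpha h_i^{-1}$ with a common middle part $\alpha$. The construction starts from a seed that contains the symmetries a tuple of points must have. The element $\alpha$ is long, has small cancellation, and is transverse to what has been built so far. As a result no further symmetries of tuples appear, and the subgroup remains taut. In the appendix of \cite{dlN26} this takes the form of the absence of cycles in a graph of pairs.

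The argument cannot be run inside $F$, which has neither torsion nor non-abelian free subgroups. We run it instead on finite automata whose states label intervals. The points of our action are labellings of the line.
\begin{itemize}
\item The seed contains two cycles of pairs of states, each of which swaps the coordinates. They describe the first and the last place where two labellings differ, and play the role of the involution in \cite{dlN26}.
\item An automaton is taut if following the first, or the last, difference between two states leads to no other cycle.
\item The main step adjoins two loops with a common long address. The address has no rotational symmetry and is transverse to the old automaton, so tautness survives.
\end{itemize}

The language is not new. Labellings modulo refinement are the J\'onsson--Tarski algebras used by Higman \cite{Hig74}. Our automata are versions of the cores of subgroups of $F$, which together with their semigroups come from the theory of diagram groups \cite{GS97,GS17,Gol22}. The algebraic effect of a loop is an Eilenberg swindle. The proof of Theorem~\ref{t:main} does not rely on results from these sources.

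\subsection{Potential lines of generalization}
For reasons of cardinality, all but countably many of the stabilizers in Theorem~\ref{t:main} are infinitely generated. The construction also uses the fact that the group of slopes is cyclic.

\begin{question*}
Does $F$ have a faithful $2$-transitive action with finitely generated point stabilizers? What is the transitivity degree of the analogue of $F$ with slopes in $\langle 2,3\rangle$ and breakpoints in $\Z[1/6]$?
\end{question*}

\subsection{Outline of the paper}
Section~\ref{s:prelim} introduces our automata, called systems, and the actions they define. Section~\ref{s:seed} describes the seed and defines tautness. In Section~\ref{s:arcs} we attach long arcs, which give the first and last differences between two states a standard form. In Section~\ref{s:loops} we attach loops, which make everything between those two differences irrelevant. The two theorems are proved in Section~\ref{s:proof}. Appendix~\ref{s:upper} contains a short proof of the upper bound of Le Boudec and Matte Bon for our groups.

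\section{Combinatorial preliminaries}\label{s:prelim}

Fix $n\geq 2$ and write $d=n-1$. An \emph{address} is a finite string of digits from $\{0,\dots,d\}$, and a \emph{type} is an element of $\Z/d\Z$. A reader interested only in $F$ may take $d=1$ and ignore types.

\subsection{Systems and words}

\begin{definition}
A \emph{system} is a set $Q$ of \emph{states}, each of which has a type. Some states are \emph{leaves}. Every other state $q$, say of type $\tau$, has \emph{children} $q\cdot 0,\dots,q\cdot d\in Q$, of types $\tau,\dots,\tau+d$. We require that distinct non-leaves have distinct tuples of children.

A system is \emph{complete} if it has no leaves. An \emph{extension} of $Q$ is a system containing $Q$ in which the states of $Q$ keep their types and the non-leaves of $Q$ keep their children.
\end{definition}

We list the children of a state by writing $q\to q_0\cdots q_d$. For an address $w$, the state $q\cdot w$ is defined by iteration, whenever this is possible. A state $q$ is \emph{$i$-periodic} if $q\cdot i^k=q$ for some $k\geq1$.

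A \emph{word} is a finite sequence of states in which each type exceeds the previous one by $1$. An \emph{expansion} of a word is obtained by repeatedly replacing a non-leaf with its list of children. We write $x\sim y$ if the words $x$ and $y$ have a common expansion. Two expansions of one word always have a common expansion, so $\sim$ is an equivalence relation. It is compatible with concatenation and persists in extensions.

\begin{definition}
The \emph{square} $Q^{(2)}$ of a system $Q$ is the system of ordered pairs of states of equal type. A pair is a leaf if at least one coordinate is a leaf. Otherwise its children are taken coordinatewise.
\end{definition}

Capital letters denote pairs and words of pairs, and a bar denotes the exchange of coordinates. We identify a state $q$ with the diagonal pair $(q,q)$. The bar, the diagonal embedding and the two projections all respect $\sim$.

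An off-diagonal pair $A$ that is not a leaf has at least one off-diagonal child. We denote the first of these by $\lambda(A)$ and the last by $\rho(A)$. Thus $\lambda$ and $\rho$ are partial maps on the set of off-diagonal pairs, and they commute with the bar. Expanding along their orbits gives the following.

\begin{observation}\label{o:extremes}
If $\lambda^k(A)=A'$, then $A\sim DA'W$ for some word $W$ and some word $D$ of diagonal pairs. If $\rho^k(A)=A'$, then $A\sim WA'D$ for words of the same kinds. These words may be empty.
\end{observation}

\subsection{The action on labellings}
A \emph{standard interval} is one of the form $[a/n^k,(a+1)/n^k]$, where $a\in\Z$ and $k\geq0$. Its type is the class of $a$. Cutting a standard interval of type $\tau$ into $n$ equal parts produces standard intervals of types $\tau,\dots,\tau+d$. A \emph{subdivision} is a tiling of $\R$ by standard intervals, all but finitely many of length $1$.

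By continuity at the breakpoints, every affine piece of an element $f\in F_n$ has the form $t\mapsto n^kt+b$ with $b\in d\,\Z[1/n]$. Hence $f$ maps every sufficiently fine subdivision onto a subdivision, affinely on each interval and preserving types.

Let $Q$ be a countable complete system with at least two states of type $0$, and with a distinguished state $e_\tau$ of each type $\tau$. A \emph{labelling} assigns to each interval of a subdivision a state of the same type, and the distinguished state to all but finitely many intervals. To \emph{refine} a labelling is to perform finitely many moves of the following kind: cut an interval labelled $q$ into $n$ equal parts, and label them $q\cdot0,\dots,q\cdot d$.

Let $\Omega(Q)$ be the set of labellings, two being identified if they have a common refinement. The group $F_n$ acts on $\Omega(Q)$ by transporting sufficiently fine representatives. An ordered pair of points of $\Omega(Q)$ is represented by a labelling with values in $Q^{(2)}$.

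\begin{lemma}\label{l:faithful}
Distinct labellings of the same subdivision represent distinct points of $\Omega(Q)$. The set $\Omega(Q)$ is countably infinite, and $F_n$ acts on it faithfully.
\end{lemma}
\begin{proof}
The first assertion holds because every off-diagonal pair has an off-diagonal child. The second follows by varying the labels of the unit intervals of type $0$.

A non-trivial $f\in F_n$ moves some standard interval $I$ of type $0$ off itself. Take two labellings of one subdivision that differ exactly on $I$. Their images under $f$ agree on $I$, so $f$ cannot fix both of the points they represent.
\end{proof}

The next observation applies to labels in $Q$ and in $Q^{(2)}$ alike.

\begin{observation}\label{o:interpolate}
Let $J$ and $J'$ be compact intervals, each tiled by finitely many labelled standard intervals. If the two words of labels are equivalent, then after refinement they are equal. There is then an increasing homeomorphism $J\to J'$ that maps each tile affinely onto a tile with the same label. If $J=J'$, its extension by the identity belongs to $B_n$.
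\end{observation}

\section{The seed and tautness}\label{s:seed}

\begin{definition}
The \emph{seed} $Q_0$ has eight states of type $0$, arranged in pairs
\[
P=(p,p'),\qquad R=(r,r'),\qquad U=(u,u'),\qquad V_0=(v_0,v_0'),
\]
and two states $e_\tau,e'_\tau$ of each type $\tau\neq0$. Put $e_0=p$ and $T=e_1\cdots e_{d-1}$, a diagonal word which is empty if $n=2$. The states $v_0,v_0'$ are leaves, and
\[
P\to\bar P\,T\,R,\qquad R\to U\,T\,\bar R,\qquad U\to V_0\,T\,P.
\]
For $\tau\neq0$ we let $e_\tau\to e_\tau e_{\tau+1}\cdots e_{\tau+d}$. This list contains $p$ exactly once, and the children of $e'_\tau$ are obtained from it by replacing $p$ with $p'$.
\end{definition}

Since $\bar P\to PT\bar R$, we have
\begin{equation}\label{e:seed}
R\sim V_0T\,PT\bar R\sim V_0T\bar P,\qquad P\sim\bar P\,TV_0T\,\bar P,\qquad \bar P\sim P\,T\bar V_0T\,P.
\end{equation}
In particular $R$ is equivalent to a word that ends with $P$. Substituting the third relation into the second gives
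\begin{equation}\label{e:PNP}
P\sim PNP,\qquad\text{where } N=T\bar V_0T\,P\,TV_0T\,P\,T\bar V_0T .
\end{equation}
The words $E=PN$ and $E'=NP$ therefore satisfy
\begin{equation}\label{e:idempotent}
EE\sim E,\qquad E'E'\sim E',\qquad EP\sim P\sim PE'.
\end{equation}
Their common length is a multiple of $d$, which we write as $\ell d$.

\begin{definition}
A finite extension of $Q_0$ is \emph{taut} if the only cycle of $\lambda$ is $\{P,\bar P\}$ and the only cycle of $\rho$ is $\{R,\bar R\}$.
\end{definition}

No pair on a cycle has a leaf as a coordinate. Note also that for $\tau\neq0$
\begin{equation}\label{e:etau}
\lambda(e_\tau,e'_\tau)=\rho(e_\tau,e'_\tau)=P,\qquad\text{and}\qquad\rho(P)=R.
\end{equation}

\begin{lemma}\label{l:seed}
The seed is taut.
\end{lemma}
\begin{proof}
By \eqref{e:etau}, no pair of non-zero type lies on a cycle. The six non-leaves of type $0$ have distinct first children. A cycle of $\lambda$ therefore uses only the digit $0$, and the only $0$-periodic states of type $0$ are $p$ and $p'$.

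Up to bars, the only off-diagonal pairs of type $0$ whose last child is diagonal are $(p,r')$ and $(p',r)$. Neither lies on a cycle of $\rho$, since
\[
(p,r')\mapsto(p',u')\mapsto(r',p')\mapsto R,\qquad (p',r)\mapsto(p,u)\mapsto(r,p)\mapsto\bar R .
\]
So a cycle of $\rho$ uses only the digit $d$, and the only $d$-periodic states of type $0$ are $r$ and $r'$.
\end{proof}

\begin{observation}\label{o:periodic}
In a taut system, the $0$-periodic states of type $0$ are $p,p'$, and the $d$-periodic ones are $r,r'$. For $\tau\ne0$, the only $0$-periodic or $d$-periodic state of type $\tau$ is $e_\tau$.
\end{observation}
\begin{proof}
Two distinct $0$-periodic states of the same type form a pair on a cycle of $\lambda$. Two distinct $d$-periodic states of the same type form a pair on a cycle of $\rho$.
\end{proof}

\section{Extending systems by long arcs}\label{s:arcs}

\begin{definition}
Let $Q$ be taut and let $x$ be a leaf of type $\tau$. Choose $m>|Q|$. Choose a \emph{target} $s\in\{p,p'\}$ if $\tau=0$, and put $s=e'_\tau$ otherwise. To \emph{seal $x$ on the left} is to add new states $x_1,\dots,x_{m-1}$ of type $\tau$ and to set
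\[
x_j\cdot0=x_{j+1}\quad(0\leq j<m),\qquad\text{where } x_0=x,\ x_m=s.
\]
All the other children of $x_0,\dots,x_{m-1}$ are distinct new leaves. Sealing \emph{on the right} is defined in the same way, with the digit $d$ in place of $0$ and with $r,r'$ in place of $p,p'$.
\end{definition}

The new leaves guarantee that the result is a system.

\begin{lemma}\label{l:seal}
Sealing a leaf preserves tautness.
\end{lemma}
\begin{proof}
We treat sealing on the left. Any new cycle contains a pair with a coordinate $x_j$, where $j<m$. The last child of $x_j$ is a leaf with no other parent, so $\rho$ maps such a pair to a leaf. Hence $\rho$ has no new cycle.

Consider a new cycle of $\lambda$. The coordinate that visits $x_j$ must run through all of $x_0,\dots,x_m$, reading the digit $0$. So, up to a bar, the cycle contains a pair $(x,q)$ and then $(s,q\cdot0^m)$.

We claim that $q\cdot0^m$ may be assumed to be a $0$-periodic state of $Q$. If $q=x_i$ with $0<i<m$, this holds because $q\cdot0^m=s\cdot0^i$. If $q\in Q$ and $q\cdot0^i=x$ for some $0<i<m$, then the cycle contains $(x_i,x)$, and exchanging the coordinates leads to the previous case. Otherwise $q\cdot0^i$ is a non-leaf of $Q$ for every $i<m$, and the claim follows from $m>|Q|$.

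By Observation~\ref{o:periodic}, the pair $(s,q\cdot0^m)$ is then $P$, $\bar P$ or $(e'_\tau,e_\tau)$. By \eqref{e:etau} the cycle is $\{P,\bar P\}$, which is not new. For sealing on the right, exchange $0$ with $d$ and $\lambda$ with $\rho$, and replace $P$ with $R$.
\end{proof}

\begin{corollary}\label{c:extremes}
Let $A$ be an off-diagonal pair in a taut system. After sealing at most three leaves, we have $\lambda^k(A)=P$ for some $k$. The same holds for $\rho$ and $R$.
\end{corollary}
\begin{proof}
By tautness, the $\lambda$-orbit of $A$ reaches $P$ or a leaf. Since $\lambda$ exchanges $P$ and $\bar P$, we may assume that $A=(x,q)$, where $x$ is a leaf.

\emph{Case 1: no state $q\cdot0^k$ equals $x$.} If some $q\cdot0^k$ is a leaf, seal it on the left. Now $q\cdot0^k$ is defined for all $k$, and is $0$-periodic for large $k$. Seal $x$ on the left, with a target $s\neq q\cdot0^m$. Then $\lambda^m(A)=(s,q\cdot0^m)$ is $P$, $\bar P$ or $(e'_\tau,e_\tau)$, and we are done.

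\emph{Case 2: $q\cdot0^k=x$ for some $k\geq1$.} Seal $x$ on the left. Then $q\cdot0^m=s\cdot0^k$ is $0$-periodic, and if it differs from $s$ we conclude as before. Otherwise the pair $\lambda^{m-1}(A)=(x_{m-1},s\cdot0^{k-1})$ has a diagonal first child, and the first coordinate of $\lambda^m(A)$ is the new leaf $x_{m-1}\cdot1$. This leaf is not the first child of any state, so Case 1 applies to $\lambda^m(A)$.

The proof for $\rho$ is the mirror image of this one.
\end{proof}

Sealing uses up leaves, and the next section needs two of them in a suitable position.

\begin{definition}
A \emph{reserve} is a pair of type $0$ that has the form $P\cdot w$ and whose coordinates are distinct leaves.
\end{definition}

For instance, $V_0=P\cdot d00$ is a reserve in the seed.

\begin{observation}\label{o:reserve}
A taut system with a reserve has a taut extension in which some reserve survives any three successive sealings.
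\end{observation}
\begin{proof}
Giving a leaf $n$ new leaves as children preserves tautness, since no pair involving it can lie on a cycle. Do this to both coordinates of a reserve $V$, and then to all their children. The four pairs $V\cdot ij$ with $i,j\in\{0,d\}$ are reserves, and their eight coordinates are distinct.
\end{proof}

\section{Extending systems by two loops with a common address}\label{s:loops}

Call a word of pairs \emph{framed} if it begins and ends with $P$. This includes the one-letter word $P$. For framed words $\xi$ and $\eta$, put
\[
\xi\circ\eta=\xi N\eta .
\]
By \eqref{e:PNP}, the equivalence classes of framed words form a monoid with identity $P$. Our aim is to make this monoid trivial.

\subsection{The extension}
Fix a taut system $Q$ with a reserve $V=(v,v')$. Introduce four pairs $V_i=(v_i,v_i')$, $1\leq i\leq3$, and $Y$, formed by eight new states of type $0$. The coordinates of $V_1$ and $V_2$ are leaves, and
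\begin{equation}\label{e:entry}
V\to V_1\,T\,V_3,\qquad V_3\to Y\,T\,V_2 .
\end{equation}

Let $\gamma$ be any framed word with letters in $Q^{(2)}\cup\{V_2\}$, and put $K=|Q|+1$. The lengths of $E^K$ and $N\gamma(E')^K$ are multiples of $d$. Cut these words into blocks of length $d$, numbered as follows:
\[
E^K=L_0L_1\cdots L_{a-1},\qquad N\gamma(E')^K=L_{a+b-1}\cdots L_{a+1}L_a .
\]
Put $Y_0=Y_{a+b}=Y$, add pairs $Y_1,\dots,Y_{a+b-1}$ formed by distinct new states of type $0$, and set
\begin{equation}\label{e:loop}
Y_j\to L_jY_{j+1}\quad(0\leq j<a),\qquad Y_j\to Y_{j+1}L_j\quad(a\leq j<a+b).
\end{equation}
Write $Y_j=(y_j,y'_j)$. The states $y_j$ and the states $y'_j$ form two \emph{loops}, both with address $d^a0^b$.

Denote the result by $Q[\gamma]$. To see that it is a system, note that each new non-leaf has a child with no other parent, except possibly for the coordinates of $V_3$ and $Y_{a+b-1}$. These are the only parents of $y_0$ and $y_0'$. Their tuples of children are distinct, because $V_3\to YTV_2$ whereas $Y_{a+b-1}\to YT\bar V_0$. The pair $V_1$ is a reserve in $Q[\gamma]$.

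\subsection{Preservation of tautness}

\begin{lemma}\label{l:loop}
The system $Q[\gamma]$ is taut.
\end{lemma}
\begin{proof}
\emph{Step 1: no cycle involves $v$, $v'$, $v_3$ or $v_3'$.} The only parent of $v_1$ is $v$. Hence $\lambda$ maps every non-leaf pair $(v,q)$ with $q\neq v$ to a leaf.

Next, $v$ is the only state $q$ with $q\cdot dd=v_2$. Indeed, since $L_a$ ends with $P$, a state with last child $v_2$ is either $v_3$ or a loop state of index $a<j<a+b$. Such a loop state is not the last child of any state, and the only parent of $v_3$ is $v$. It follows that the $\rho$-orbit of $(v,q)$ reaches a leaf in at most two steps.

So no cycle involves $v$, and consequently none involves $v_3$. The same argument applies to $v'$ and $v_3'$.

\emph{Step 2: the shape of a new cycle.} The loops can be entered only through $v_3$ and $v_3'$. By Step 1, each coordinate of a cycle either stays among the non-leaves of $Q$ or runs around one of the loops. If both coordinates stay in $Q$, the cycle is not new.

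Suppose then that one coordinate runs around a loop, so that the cycle reads $d^a0^b$ periodically. If the other coordinate also runs around a loop, the two always have the same index, because no non-trivial rotation preserves $d^a0^b$. Thus there are two possibilities:
\begin{enumerate}[label=(\roman*)]
\item\label{i:twin} up to a bar, the cycle consists of the pairs $Y_j$;
\item\label{i:old} the other coordinate stays among the non-leaves of $Q$.
\end{enumerate}

\emph{Step 3: cycles of $\lambda$.} Let $j=(K-1)\ell$. Then $|Q|\leq j<a$, and $L_j$ begins with $P$. Consider a moment at which the loop coordinate has index $j$, and let $q$ be the other coordinate. The next digit is $d\ne0$, so by the definition of $\lambda$ the two coordinates have the same first child. This child is $p$ or $p'$.

In case \ref{i:twin} this is false, as $Y_j\cdot0=P$. In case \ref{i:old} the previous $|Q|$ digits were all equal to $d$, so $q$ is a $d$-periodic state of $Q$ of type $0$. By Observation~\ref{o:periodic} it is $r$ or $r'$, and its first child is $u$ or $u'$. This is again a contradiction.

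\emph{Step 4: cycles of $\rho$.} Now let $j=a+(K-1)\ell$, so that $L_j$ ends with $P$, and define $q$ as before. The next digit is $0$, so the two coordinates have the same last child, which is $p$ or $p'$.

In case \ref{i:twin} this is false, as $Y_j\cdot d=P$. In case \ref{i:old} the previous $|Q|$ digits were all equal to $0$. So $q$ is $p$ or $p'$, and its last child is $r$ or $r'$. This final contradiction proves the lemma.
\end{proof}

\subsection{The algebra of the extension}

\begin{corollary}\label{c:swindle}
Let $Q$ be a taut system with a reserve, and let $\xi$ be a framed word over $Q^{(2)}$. Each of the following can be achieved in a taut extension with a reserve:
\begin{enumerate}[label=(\alph*)]
\item\label{i:absorb} $\alpha\circ\xi\sim\alpha$ for some framed word $\alpha$;
\item\label{i:inverse} $\xi\circ\beta\sim P$ for some framed word $\beta$.
\end{enumerate}
\end{corollary}
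\begin{proof}
The reserve $V$ occurs in an expansion of $P$, so $P\sim W_1VW_2$ for some words $W_1,W_2$ over $Q^{(2)}$. Consider the framed words
\[
\alpha=EW_1V_1T\,Y\,E',\qquad\beta=P\,TV_2W_2E'.
\]
For any choice of $\gamma$, the relations \eqref{e:loop} and \eqref{e:idempotent} give $Y\sim E\,Y\,N\gamma E'$ in $Q[\gamma]$. Since $E$ and $E'$ are idempotent, it follows that $EY\sim Y\sim YE'$. As $\gamma$ ends with $P$, we also have $\gamma E'\sim\gamma$. Hence $Y\sim YN\gamma$.

Therefore $\alpha\sim EW_1V_1TY$, and $\alpha\circ\gamma\sim\alpha$. Moreover, by \eqref{e:entry},
\[
\alpha\circ\beta\sim EW_1\,V_1T\,YE'\,TV_2\,W_2E'\sim EW_1VW_2E'\sim EPE'\sim P .
\]

For \ref{i:absorb}, take $\gamma=\xi$. For \ref{i:inverse}, take $\gamma=\beta\circ\xi$, which is allowed because the only new letter in $\beta$ is $V_2$. Then $\alpha\sim\alpha\circ\beta\circ\xi\sim\xi$, and so $\xi\circ\beta\sim P$. In both cases $Q[\gamma]$ is taut by Lemma~\ref{l:loop}.
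\end{proof}

\section{Proof of Theorem~\ref{t:main} and Theorem~\ref{t:degree}}\label{s:proof}

\subsection{The limit system}

\begin{lemma}\label{l:limit}
The seed has a countable complete extension $Q$ with the following properties.
\begin{enumerate}[label=(\Roman*)]
\item\label{p:germs} For every state $q$ of type $\tau$, some $q\cdot0^k$ equals $e_\tau$. Some $q\cdot d^k$ equals $r$ if $\tau=0$, and $e_\tau$ if $\tau\neq0$.
\item\label{p:extremes} The $\lambda$-orbit of every off-diagonal pair contains $P$, and its $\rho$-orbit contains $R$.
\item\label{p:framed} Every framed word is equivalent to $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a chain $Q_0\subseteq Q_1\subseteq\cdots$ of taut systems with reserves, starting from Lemma~\ref{l:seed}. Each $Q_i$ gives rise to countably many tasks:
\begin{itemize}
\item for each state, the two halves of \ref{p:germs};
\item for each off-diagonal pair, the two halves of \ref{p:extremes};
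\item for each framed word, the two conclusions of Corollary~\ref{c:swindle}.
\end{itemize}
A task, once accomplished, remains so in every extension.

A task of the first kind needs at most one sealing. If the relevant path ends in a leaf, we seal that leaf on the appropriate side. The path then reaches a periodic state, and Observation~\ref{o:periodic} applies. A task of the second kind needs at most three sealings, by Corollary~\ref{c:extremes}. In both cases we first apply Observation~\ref{o:reserve}, so that the result has a reserve; it is taut by Lemma~\ref{l:seal}. Tasks of the third kind are handled by Corollary~\ref{c:swindle}.

By a diagonal enumeration, we may treat every task of every $Q_i$ at some later step. The union $Q$ satisfies \ref{p:germs} and \ref{p:extremes}, and it is complete by \ref{p:germs}. In its monoid of framed words every element has a right inverse, so this monoid is a group. For each element $\xi$ of the group there is $\alpha$ with $\alpha\circ\xi\sim\alpha$. Hence the group is trivial, which is \ref{p:framed}.
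\end{proof}

\begin{lemma}\label{l:words}
Let $Q$ be as in Lemma~\ref{l:limit}.
\begin{enumerate}[label=(\alph*)]
\item\label{w:diag} The class of a non-empty word over $Q$ depends only on the types of its first and last letters.
\item\label{w:off} Let $X$ be a word of pairs that contains an off-diagonal letter, and whose first and last letters are diagonal. Then the class of $X$ depends only on the types of these two letters.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{w:diag} For $\tau\ne0$ write the list of children of $e_\tau$ as $a_\tau\,p\,b_\tau$, and let $a_0$ and $b_0$ be empty. By \eqref{e:seed}, the state $r$ is equivalent to a word ending with $p$. So by \ref{p:germs}, every state of type $\tau$ is equivalent to a word beginning with $a_\tau p$, and also to a word ending with $pb_\tau$.

Take a word whose first and last letters have types $\sigma$ and $\tau$. Expansion does not change these types, so we may assume that the word has at least two letters. It is then equivalent to $a_\sigma\,p\,x\,p\,b_\tau$ for some word $x$. By \ref{p:framed} we have $PxP\sim P$, and projecting gives $pxp\sim p$. So our word is equivalent to $a_\sigma pb_\tau$.

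\ref{w:off} Apply \ref{p:extremes} and Observation~\ref{o:extremes} to the first off-diagonal letter of $X$. This gives
\[
X\sim DPW\sim DPN\,PW
\]
with $D$ diagonal. Now apply them to the last off-diagonal letter of $PW$, and recall that $R$ is equivalent to a word ending with $P$. This gives $PW\sim W'PD'$ with $D'$ diagonal. By \ref{p:framed},
\[
X\sim D\,(PNW'P)\,D'\sim DPD'.
\]
The word $D$ begins with the first letter of $X$ and ends with a letter of type $-1$. The word $D'$ begins with a letter of type $1$ and ends with the last letter of $X$. The result follows from \ref{w:diag}.
\end{proof}

\subsection{The actions}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Q$ be as in Lemma~\ref{l:limit}, with distinguished states $e_\tau$. By Lemma~\ref{l:faithful}, $G$ acts faithfully on the countably infinite set $\Omega(Q)$.

Take two ordered pairs of distinct points of $\Omega(Q)$. Each is represented by a labelling with values in $Q^{(2)}$ that has an off-diagonal label. Choose an integer $k>1$ so large that, outside $[-k+1,k-1]$, both labellings consist of unit intervals with the distinguished diagonal labels. By Lemma~\ref{l:words}\ref{w:off}, the two words read along $[-k,k]$ are equivalent. By Observation~\ref{o:interpolate}, an element of $B_n\leq G$ maps the first pair to the second. The action is therefore $2$-transitive.

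It remains to produce many such actions. Given $(s_i)\in\{p,p'\}^{\N}$, insert the following move after the $i$-th step in the proof of Lemma~\ref{l:limit}. Apply Observation~\ref{o:reserve}, choose a reserve $P\cdot w$, and seal its first coordinate $p\cdot w$ on the left with target $s_i$. This produces an address $w_i=w0^m$ with $p\cdot w_i=s_i$. Make all other choices by a fixed rule, so that $w_i$ depends only on the $s_j$ with $j<i$. The limit $Q$ still satisfies the conclusions of Lemma~\ref{l:limit}.

Let $\omega\in\Omega(Q)$ give each unit interval its distinguished label, and let $H$ be the stabilizer of $\omega$ in $G$. The interval $[0,1]$ has label $p$, so its standard subinterval $I$ with address $w_i$ has label $s_i$. We claim that
\begin{equation}\label{e:detect}
s_i=p\quad\Longleftrightarrow\quad\text{some element of $H$ maps $[0,1]$ affinely onto $I$.}
\end{equation}
The implication from right to left follows from the first assertion of Lemma~\ref{l:faithful}. Conversely, suppose that $s_i=p$. By Lemma~\ref{l:words}\ref{w:diag}, the words that $\omega$ defines on $[-1,0]$ and on $[-1,\min I]$ are equivalent. So are those on $[1,2]$ and on $[\max I,2]$. Join the two maps given by Observation~\ref{o:interpolate} with the affine map $[0,1]\to I$, and extend by the identity. The result is an element of $B_n$ that fixes $\omega$.

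If two sequences first differ at the index $i$, they give the same interval $I$, and by \eqref{e:detect} they give different subgroups $H$. We thus obtain $2^{\aleph_0}$ point stabilizers. Since $G$ is countable, they fall into $2^{\aleph_0}$ conjugacy classes, and non-conjugate stabilizers correspond to non-isomorphic actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
Each group in the statement lies between $B_n$ and $F_n$ for some $n$. Its transitivity degree is at least $2$ by Theorem~\ref{t:main}, and at most $2$ by Theorem~\ref{t:upper} below.
\end{proof}

\appendix

\section{An elementary proof of the upper bound}\label{s:upper}

The following is due to Le Boudec and Matte Bon \cite{LBMB22}, who work in much greater generality. A direct argument is included to keep Theorem~\ref{t:degree} self-contained.

\begin{theorem}\label{t:upper}
If $B_n\leq G\leq F_n$, then $G$ has no faithful $3$-transitive action.
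\end{theorem}
\begin{proof}
Suppose that $G$ acts faithfully and $3$-transitively on a set $\Omega$, which is necessarily infinite. Let $H$ be the stabilizer of a point $x\in\Omega$. It is a maximal subgroup of $G$. If $H$ fixed some $t\in\R$, it would be the full stabilizer of $t$, and $\Omega$ would carry an invariant linear order. This is impossible, so every orbit of $H$ in $\R$ is unbounded in both directions.

The group $H$ is $2$-transitive on an infinite set, so it is not abelian. As $G/B_n$ is abelian, there is a non-trivial $h\in H\cap B_n$. The non-trivial normal subgroup $B_n$ is transitive on $\Omega$, so $h$ moves $xg$ for some $g\in B_n$.

Conjugating $(g,h)$ by suitable elements of $H$, we obtain $g_1,h_1$ supported in $(-\infty,0)$ and $g_2,h_2$ supported in $(0,\infty)$, such that $h_i$ fixes $x$ and moves $x_i=xg_i$. Since $h_1$ commutes with $g_2$, it fixes $x_2$. Hence $x,x_1,x_2$ are distinct, and some $f\in G$ fixes $x$ and exchanges $x_1$ with $x_2$. Let $t\in\R$ be the image of $0$ under $f$.

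The element $f^{-1}g_2f$ maps $x$ to $x_1$, so it does not commute with $h_1$. It is supported in $(t,\infty)$, and therefore $t<0$. Likewise $f^{-1}g_1f$ maps $x$ to $x_2$, so it does not commute with $h_2$. It is supported in $(-\infty,t)$, and therefore $t>0$. This is a contradiction.
\end{proof}

\end{document}
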